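\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof of the Lower Bound for\\ Degree Fault Tolerant Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An \emph{$f$-degree fault tolerant ($f$-DFT)} spanner keeps its stretch guarantee whenever each node loses at most $f$ of its edges.
Bodwin and Lopez (ESA 2026) showed, without the girth conjecture, that some $n$-node graphs require
$$\Omega\left(f^{1-1/k} n^{1+1/k}\right)$$
edges in every $f$-DFT $(2k-1)$-spanner.
We give a much shorter proof, with exactly the same parameters.
In place of the Wenger graphs we use an edge-colored graph in the style of Bose and Chowla, in which an edge is forced into the spanner by failing all other edges of its color.
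The analysis consists of multiplying the node labels around a cycle in two ways.
\end{abstract}

\section{Introduction}

\subsection{Spanners and the Girth Conjecture}

A spanner is a sparse subgraph that can stand in for a graph when approximate distances are good enough.

\begin{definition}[Spanners \cite{PS89}]
A spanning subgraph $H$ of a graph $G$ is a $k$-spanner if $\dist_H(u,v) \le k \cdot \dist_G(u,v)$ for every pair of nodes $u,v$.
\end{definition}

Alth\"ofer, Das, Dobkin, Joseph, and Soares \cite{ADDJS93} proved that $O(n^{1+1/k})$ edges always suffice for a $(2k-1)$-spanner of an $n$-node graph.
A matching lower bound would follow from the \emph{girth conjecture} of Erd\H{o}s \cite{Erdos63}, which asks for graphs with $\Omega(n^{1+1/k})$ edges and no cycles of length $\le 2k$.
To our knowledge, such graphs have been found only for $k \in \{1,2,3,5\}$.

\subsection{Fault Tolerant Spanners}

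Bodwin, Haeupler, and Parter \cite{BHP24} introduced spanners that survive any number of edge failures, provided that few of them occur at any one node.

\begin{definition}[Degree Fault Tolerant Spanners \cite{BHP24}]
A spanning subgraph $H$ of $G$ is an $f$-DFT $k$-spanner if $H \setminus F$ is a $k$-spanner of $G \setminus F$ for every $F \subseteq E(G)$ of maximum degree $\le f$.
\end{definition}

They constructed $f$-DFT $(2k-1)$-spanners on $O_k(f^{1-1/k} n^{1+1/k})$ edges, and showed that the girth conjecture makes this optimal for each fixed $k$.
Parter and Tzalik \cite{PT25} then settled the version where only connectivity must be preserved.

Recently, Bodwin and Lopez \cite{BL26} removed the girth conjecture from the lower bound; theirs is the only earlier unconditional proof we know of.
They work in Wenger's point-line incidence graphs \cite{Wenger91}, where every slope on a short cycle is repeated.
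The edges at the lines of one slope form large stars, so they cannot all fail, and most of the work goes into selecting a matching among them that still hits the right cycles.
This takes a notion of transverse paths, a uniqueness lemma for their endpoints, and a path-straightening lemma.
A separate lifting argument then passes from $f=1$ to general $f$.

\subsection{Our Results}

We give a new proof of their theorem.

\begin{theorem}[\cite{BL26}] \label{thm:main}
For all positive integers $k,f$ and all primes $p$, there is a graph $G$ on $n = 2fp^k$ nodes in which every $f$-DFT $(2k-1)$-spanner $H$ has
$$|E(H)| = f^2p^{k+1} \ge \tfrac14 \cdot f^{1-1/k} \cdot n^{1+1/k}.$$
\end{theorem}

These are the node and edge counts of the graphs in \cite{BL26}.
A closing remark extends the bound to every $n \ge 2f$.

Our graph has an edge coloring in which each color class is $f$-regular, and each color on a cycle of length $\le 2k$ is repeated.
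A whole color class is then a legal fault set, so there is nothing to select and no need for lemmas about paths.
All values of $f$ are treated at once, and the only algebra used is multiplication of polynomials.

The ingredients are known, and our contribution is to notice that together they prove Theorem~\ref{thm:main}.
Recovering $k$ linear polynomials from their product in a small quotient ring is the idea behind the $B_k$-sets of Bose and Chowla \cite{BC62}; see \cite{GS80,Derksen04} for variants close to the one used here.
Keevash, Mubayi, Sudakov, and Verstra\"ete \cite{KMSV07} turned $B_k$-sets into properly colored bipartite graphs with no rainbow $2k$-cycle.
Lemma~\ref{lem:cycle} below is a form of their argument, which has also been applied to ordered cycles \cite{GKMTTV17}.
Finally, Parter and Tzalik \cite{PT25} prove their connectivity lower bound, following \cite{BHP24}, by failing all but one edge of a blown-up perfect matching of the hypercube.
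Our fault sets have the same shape.

\section{Proof of Main Result}

\subsection{Construction of Colored Graph and Fault Sets}

\begin{itemize}
\item \textbf{(The parameters.)} Fix positive integers $k,f$ and any prime $p$.

\item \textbf{(The labels.)} Let $U$ be the set of the $p^k$ polynomials $1 + a_1X + \dots + a_kX^k$ with coefficients in $\Fp$.
Under multiplication modulo $X^{k+1}$, this is an abelian group: the inverse of $1-g \in U$ is $1 + g + \dots + g^k$, since $X^{k+1}$ divides $g^{k+1}$.

\item \textbf{(The nodes.)} The graph $G$ is bipartite.
For each $a \in U$, each side has $f$ nodes labeled $a$.
There are thus $n = 2fp^k$ nodes.

\item \textbf{(The edges.)} For each $t \in \Fp$, join a left node labeled $a$ to a right node labeled $b$ by an edge of \emph{color} $t$ whenever
$$ab \equiv 1 - tX \pmod{X^{k+1}}.$$
The labels determine $t$, so there are no parallel edges.
\end{itemize}

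\begin{definition}[Fault Set $F_e$]
For an edge $e$ of $G$, let $F_e$ be the set of all other edges with the same color as $e$.
\end{definition}

\subsection{Degree and Correctness of $F_e$}

\begin{lemma}[Color classes are $f$-regular] \label{lem:degree}
Every node meets exactly $f$ edges of each color.
\end{lemma}
\begin{proof}
The edges of color $t$ at a node labeled $a$ lead to the $f$ nodes on the other side whose label is $a^{-1}(1-tX) \in U$.
\end{proof}

\begin{lemma}[Colors repeat on short cycles] \label{lem:cycle}
If a cycle of length $\le 2k$ passes through $e$, then it has another edge with the same color as $e$.
\end{lemma}
\begin{proof}
Since $G$ is bipartite, the cycle has length $2r$ for some $r \le k$.
Let $s_1,t_1,\dots,s_r,t_r$ be the colors of its edges in order, starting with $e$.
The edges in odd positions cover each node of the cycle once, and so do the edges in even positions.
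This gives two expressions for the product of the $2r$ node labels:
$$\prod_{i=1}^r (1 - s_iX) \equiv \prod_{i=1}^r (1 - t_iX) \pmod{X^{k+1}}.$$
Both sides have degree $\le k$, so they are equal in $\Fp[X]$.
Replacing $X$ by $1/X$ and multiplying by $X^r$, we get $\prod_i (X - s_i) = \prod_i (X - t_i)$.
Setting $X = s_1$ shows that $s_1 = t_i$ for some $i$.
\end{proof}

\subsection{Proof Wrapup}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that an $f$-DFT $(2k-1)$-spanner $H$ of $G$ omits an edge $e = \{u,v\}$.
By Lemma~\ref{lem:degree}, the set $F_e$ has maximum degree $\le f$.
Since $\dist_{G \setminus F_e}(u,v) = 1$, there is a $u \leadsto v$ path of length $\le 2k-1$ in $H \setminus F_e$.
Adding $e$ to this path gives a cycle of length $\le 2k$ on which the color of $e$ appears only once, contradicting Lemma~\ref{lem:cycle}.

So $H = G$.
This graph is $fp$-regular by Lemma~\ref{lem:degree}, and therefore
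\[
|E(H)| = \frac{n}{2} \cdot fp = f^2p^{k+1} = f^{1-1/k}\left(\frac n2\right)^{1+1/k} \ge \frac14 \cdot f^{1-1/k} \cdot n^{1+1/k}. \qedhere
\]
\end{proof}

\paragraph{Remark (other values of $n$).}
Given any $n \ge 2f$, put $x := (n/(2f))^{1/k} \ge 1$.
If $x \ge 2$, use Bertrand's postulate to choose a prime $p$ with $x/2 \le p \le x$, and build $G$ as above.
If $x < 2$, take $p := 1$ and $G := K_{f,f}$, in which each edge is forced by failing all the others.
In both cases $G$ is $fp$-regular, has $2fp^k \le n$ nodes, and has no proper $f$-DFT $(2k-1)$-spanner.
Place as many disjoint copies of $G$ as will fit on $n$ nodes, leaving the rest isolated.
The copies cover at least $n/2$ nodes, and a spanner must keep all of their edges.
So it has at least
$$\frac{nfp}{4} \ge \frac{nfx}{8} \ge \frac{1}{16} \cdot f^{1-1/k} \cdot n^{1+1/k}$$
edges.
When $2 \le n < 2f$, applying this with $\lfloor n/2 \rfloor$ in place of $f$ gives $\Omega(n^2)$, the largest order possible.

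\end{document}
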